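\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\renewcommand\theenumi{\roman{enumi}}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\lie{\mathfrak}
\newcommand\SU{\operatorname{\mathbf{SU}}}
\newcommand\SO{\operatorname{\mathbf{SO}}}
\newcommand\OO{\operatorname{\mathbf{O}}}
\newcommand\SL{\operatorname{\mathbf{SL}}}
\newcommand\PGL{\operatorname{\mathbf{PGL}}}
\newcommand\U{\operatorname{\mathbf{U}}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\inv{^{-1}}
\newcommand\co{\alpha^\vee}

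\begin{document}

\title[K\"ahler structures and the maximal torus]{K\"ahler structures
on multiplicity-free manifolds and the maximal torus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be a compact connected Lie group of semisimple rank one.  We
prove that a compact multiplicity-free Hamiltonian $K$-manifold has a
compatible complex structure invariant under $K$ as soon as it has one
invariant under a maximal torus.  There is no restriction on the
dimension, on the principal isotropy group, or on the way in which the
moment map meets the wall of the Weyl chamber.  Both properties are
equivalent to a sign condition on the facets of the moment polytope.
When it holds, the manifold is a K\"ahler quotient of a vector space
or of an explicit affine hypersurface.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

By a theorem of Delzant \cite{delzant}, every compact symplectic toric
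manifold carries an invariant K\"ahler structure.  For a nonabelian
compact connected group $K$ the role of toric manifolds is played by
the multiplicity-free manifolds, those Hamiltonian $K$-manifolds whose
symplectic quotients are points.  Woodward \cite{woodward1} found a
multiplicity-free $\U(2)$-manifold with no invariant K\"ahler
structure.  The obstruction, which is due to Tolman \cite{tolman},
involves only the action of a maximal torus $T$.  This leads to the
following question.  If a compact multiplicity-free $K$-manifold has a
$T$-invariant compatible complex structure, must it have a
$K$-invariant one?  Averaging is of no help, since it destroys
integrability.

The answer is known to be positive for two families.  Woodward
\cite{woodward2} treated transversal actions of $\SO(5)$, and
Goertsches, Van Steirteghem and Wardenski \cite{gvw} treated actions
of $\U(2)$ with trivial principal isotropy group.  In both cases the
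moment polytope is a polygon.  For arbitrary $K$, Cupit-Foutou,
Pezzini and Van Steirteghem \cite{cpv} gave a combinatorial criterion
for the existence of a $K$-invariant structure.  It rests on the
classification of spherical varieties, and so does not apply to
complex structures that are invariant only under $T$.

We answer the question affirmatively for all groups of semisimple rank
one, that is, for all $K$ locally isomorphic to the product of
$\SU(2)$ and a torus.  The polytope may have any dimension and need
not be rational, the principal isotropy group is arbitrary, and no
transversality is assumed.  We also determine when the two structures
exist.  They fail to exist exactly when the moment polytope meets the
wall of the Weyl chamber in a face of codimension at least two and has
a facet, disjoint from the wall, whose inward normal is positive on
the positive root.  This is Theorem \ref{theorem;main}.  We do not
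settle the question for groups of higher semisimple rank.  Remark
\ref{remark;higher} indicates the difficulty.

The shape of the polytope near the wall is worked out in Section
\ref{section;wall}, where we attach an integer $m_j$ to each facet,
with at most two exceptions.  If these integers are nonnegative, they
can serve as the exponents of a monomial $z^m$.  In Section
\ref{section;construction} we show that the manifold is then a
K\"ahler quotient of a vector space or of one of the hypersurfaces
$$
w_1^2+w_2^2+w_3^2=z^m,\qquad x_1y_2-x_2y_1=z^m.
$$
This extends Delzant's construction.  Equations of this kind are
familiar from the Cox rings of spherical varieties, computed by Brion
\cite{brion} and Gagliardi \cite{gagliardi}.

In Section \ref{section;obstruction} we show that a negative $m_j$
rules out a $T$-invariant structure.  Here we use Tolman's idea of
testing a complex structure against the convexity of torus orbit
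closures.  The new point is that a negative $m_j$ forces a single
orbit closure to contain two particular toric submanifolds which are
exchanged by the Weyl group, and this is incompatible with the
isotropy groups over the wall.  The two halves are put together in
Section \ref{section;criterion}.


\section{The polytope near the wall}\label{section;wall}

Let $K$ be a compact connected Lie group of semisimple rank one.
Passing to a finite cover does not affect our question, so we take
$K=\SU(2)\times Z$, where $Z$ is a torus.  Let $T=\U(1)\times Z$ be
the standard maximal torus, $\alpha$ the positive root, $\co$ its
coroot, and $s$ the nontrivial element of the Weyl group.  The
\emph{wall} is the hyperplane $\co=0$ bounding the chamber
$\lie t^*_+$.  We put $G=K^\C$ and write $B$ for its standard Borel
subgroup and $N$ for the unipotent radical of $B$.  Symplectic forms
on Hermitian vector spaces are normalized so that the moment map of a
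line of weight $\lambda$ is $z\mapsto\abs z^2\lambda$.  A complex
structure on a symplectic manifold is \emph{compatible} if it makes
the symplectic form a K\"ahler form.

Let $(M,\omega)$ be a compact connected multiplicity-free Hamiltonian
$K$-manifold with moment map $\Phi$ and moment polytope
$\Delta=\Phi(M)\cap\lie t^*_+$.  The intersection $\Delta_0$ of
$\Delta$ with the wall is a face of $\Delta$, possibly empty.  If
$\Delta_0=\Delta$, then $\SU(2)$ acts trivially and $M$ is a toric
manifold.  \emph{Until Section \ref{section;criterion} we assume that
$\Delta_0\ne\Delta$.}

Let $Y$ be the preimage under $\Phi$ of the open chamber.  By the
cross-section theorem (see \cite{lmtw}), $Y$ is a connected symplectic
$T$-manifold and $KY\cong K\times^TY$ is open and dense in $M$.  The
kernel $T_0$ of the $T$-action on $Y$ is the principal isotropy group
of $M$, and multiplicity-freeness means that $Y$ is toric for $T/T_0$.
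Let $\Lambda\subseteq\lie t^*$ be the character lattice of $T/T_0$,
let $r$ be its rank, and put $\Lambda^*=\Hom(\Lambda,\Z)$.  The affine
span $\lie a$ of $\Delta$ is parallel to $\Lambda\otimes\R$.  The
\emph{defining function} of a facet of $\Delta$ is the affine function
on $\lie a$ which vanishes on the facet, is nonnegative on $\Delta$,
and whose linear part, the \emph{inward normal}, is a primitive
element of $\Lambda^*$.  Call a family in $\Lambda^*$
\emph{unimodular} if it is part of a basis.  Since $Y$ is toric, the
normals of the facets through any point of $\Delta\setminus\Delta_0$
are unimodular.

We need two general facts.  The first is Delzant's conjecture, proved
by Knop \cite{knop} using work of Losev \cite{losev}.  The second is
due to Sjamaar \cite{sjamaar}; see also \cite{knop}.

\begin{theorem}\label{theorem;known}
\begin{enumerate}
\item\label{item;unique}
A compact connected multiplicity-free $K$-manifold is determined up to
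equivariant symplectomorphism by its moment polytope and its principal
isotropy group.
\item\label{item;model}
Let $a\in\Delta_0$ and let $H$ be the stabilizer of a point of
$\Phi\inv(a)$.  The symplectic slice at that point has a structure of
a complex $H$-module $V$ with the following properties.  The smooth
affine variety $X_a=G\times^{H^\C}V$ has a dense $B$-orbit, and the
highest weights of $\C[X_a]$ generate the lattice $\Lambda$ and span
the tangent cone of $\Delta$ at $a$.
\end{enumerate}
\end{theorem}

Let $\bar H_a$ be the image of $H$ in $\SO(3)$.  Up to conjugacy it
depends only on $a$, because $\Phi\inv(a)$ is a single orbit.  For
each $\lambda\in\Lambda$ there is a $B$-semi-invariant rational
function $f_\lambda$ on $X_a$ of weight $\lambda$, unique up to a
scalar.  Hence a $B$-stable prime divisor of $X_a$ defines an element
of $\Lambda^*$, which sends $\lambda$ to the order of $f_\lambda$
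along the divisor.  As $X_a$ is normal, the tangent cone of $\Delta$
at $a$ is the set on which all these functionals are nonnegative.

The next two lemmas could be extracted from the classification in
\cite{kvs}, but it is as quick to prove them directly.

\begin{lemma}\label{lemma;moving}
Let $a\in\Delta_0$ and suppose that $\bar H_a\ne\SO(3)$.  Then
$2\alpha\in\Lambda$, and the tangent cone of $\Delta$ at $a$ is cut
out by functionals $\rho_+$, $\rho_-$,
$\kappa_1,\dots,\kappa_d\in\Lambda^*$ such that
$$
\rho_++\rho_-=\co,\qquad\rho_\pm(\alpha)=1,\qquad\kappa_i(\alpha)=0,
$$
and the $\kappa_i$ are unimodular.  Either $\bar H_a=\SO(2)$ and
$\alpha\in\Lambda$, or $\bar H_a=\OO(2)$ and $\rho_+=\rho_-$.
\end{lemma}

\begin{proof}
There are smooth equivariant surjections
$$
X_a\longrightarrow G/H^\C\longrightarrow Q=\PGL(2,\C)/\bar H_a^\C.
$$
Thus $B$ has a dense orbit in $Q$, so $\dim Q\le2$ and $\bar H_a$ is
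$\SO(2)$ or $\OO(2)$.  Accordingly $Q$ is the space of ordered or of
unordered pairs of distinct points $p$, $q\in\PP^1$.  The complement
of the open $B$-orbit consists of the two orbits $p=\infty$ and
$q=\infty$, which in the unordered case coincide.  The centre of $G$
lies in $B$ and is transitive on the fibres of $G/H^\C\to Q$.  So the
$B$-orbits in these two spaces correspond bijectively, and the
preimages $D_+$ and $D_-$ in $X_a$ of $p=\infty$ and $q=\infty$ are
prime divisors.  Let $\rho_\pm$ be their functionals.

The complement of $D_+\cup D_-$ is $B\times^SV$, where $S$ is the
stabilizer in $B$ of a point in the open orbit of $G/H^\C$.  The image
of $S$ in $\PGL(2,\C)$ is finite.  Therefore $S$ embeds in the torus
$B/N$, and its identity component $S^0$ is central in $G$.  Since
$S^0$ has a dense orbit in $V$, the module $V$ is a sum of lines on
which $S^0$ acts by linearly independent characters.  These lines are
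$H$-stable because $S^0$ is central.  The remaining $B$-stable prime
divisors of $X_a$ are therefore the $G$-stable divisors given by the
coordinate hyperplanes of $V$.  Let $\kappa_1,\dots,\kappa_d$ be their
functionals.  Every character of $S$ extends to $B$, so every Laurent
monomial on $V$ extends to a $B$-semi-invariant rational function on
$X_a$.  Hence $(\kappa_1,\dots,\kappa_d)$ maps $\Lambda$ onto $\Z^d$,
i.e.\ the $\kappa_i$ are unimodular.

The function $(p-q)\inv$ has weight $\alpha$ and a simple zero along
$p=\infty$ and along $q=\infty$, and its square is defined on
unordered pairs.  Pulling back to $X_a$ we obtain the assertions about
$\alpha$ and $2\alpha$.  Finally, fix a general point $x\in X_a$.  The
function $g\mapsto f_\lambda(gx)$ on $\SL(2,\C)$ is a rational section
of the line bundle of degree $\lambda(\co)$ on $\PP^1$.  Its divisor
is supported at two points, with multiplicities $\rho_+(\lambda)$ and
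$\rho_-(\lambda)$.  Thus $\rho_++\rho_-=\co$.
\end{proof}

\begin{lemma}\label{lemma;fixed}
Let $a\in\Delta_0$ be a vertex with $\bar H_a=\SO(3)$.  Then $H=K$,
and the normals of the facets through $a$ form a basis of $\Lambda^*$.
Up to trivial summands, $V$ is one of the following $\SU(2)$-modules.
\begin{enumerate}
\item\label{item;two}
$\C^2$.  One of the normals is $\co$.
\item\label{item;three}
$\C^3$.  One of the normals is $\co/2$, and $2\alpha\in\Lambda$.  Of
the other normals one has value $-1$ on $2\alpha$ and the rest vanish
on it.
\item\label{item;four}
$\C^2\oplus\C^2$.  Here $\alpha\in\Lambda$, and two of the normals,
$\rho_+$ and $\rho_-$, satisfy $\rho_++\rho_-=\co$ and
$\rho_\pm(\alpha)=1$.  Of the other normals one has value $-1$ on
$\alpha$ and the rest vanish on it.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $H$ contains $\SU(2)$, so $G/H^\C$ is a torus.  Its
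characters are units in $\C[X_a]$.  The tangent cone at a vertex
contains no line, so this torus is trivial, whence $H=K$ and $X_a=V$.
Write $V=\bigoplus V_i$ with $V_i$ irreducible.  A Borel subgroup of
$\SL(2,\C)$ has a dense orbit in $\prod\PP(V_i)$, and therefore
$\sum(\dim V_i-1)\le2$.  The sum is positive because
$\Delta_0\ne\Delta$.  This leaves the three listed cases.

In each case $\C[V]^N$ is a polynomial ring.  It is generated by one
linear highest-weight vector for each $V_i$, together with the
invariant quadratic form in case \eqref{item;three} and the
determinant in case \eqref{item;four}.  Since $B$ has a dense orbit,
the weights of the generators are linearly independent.  They form a
basis of $\Lambda$, and the normals form the dual basis.  In case
\eqref{item;three} the generators belonging to $\C^3$ have weights of
the form $\lambda$ and $2\lambda-2\alpha$, where $\lambda(\co)=2$.  In
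case \eqref{item;four} those belonging to $\C^2\oplus\C^2$ have
weights $\lambda$, $\lambda'$ and $\lambda+\lambda'-\alpha$, where
$\lambda(\co)=\lambda'(\co)=1$.  The assertions follow.
\end{proof}

\begin{definition}\label{definition;type}
The manifold $M$ is of
\begin{itemize}
\item[] \emph{type} I if $\Delta_0$ is empty, or is a facet and
$\co(\Lambda)=\Z$;
\item[] \emph{type} II if $\Delta_0$ is a facet and
$\co(\Lambda)\subseteq2\Z$;
\item[] \emph{type} III if $\Delta_0$ is nonempty and is not a facet.
\end{itemize}
\end{definition}

The three cases of Lemma \ref{lemma;fixed} give types I, II and III
respectively.  Lemma \ref{lemma;moving} gives type II if
$\rho_+=\rho_-$, for then $\rho_+$ and the $\kappa_i$ are linearly
independent.  It gives type III if $\rho_+\ne\rho_-$, for then
$\rho_+$ and $\rho_-$ are linearly independent and both vanish along
$\Delta_0$.  So $M$ is of exactly one of the three types.

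Suppose that $M$ is of type III.  Since $\co$ is a nonnegative
combination of the normals of the facets containing $\Delta_0$, one of
these normals, say $\rho$, is positive on $\alpha$.  At every vertex
$a$ of $\Delta_0$ the pair $\{\rho_+,\rho_-\}$ supplied by the lemmas
must then be $\{\rho,\co-\rho\}$.  The affine functions
$\ell_\pm(\lambda)=\rho_\pm(\lambda-a)$ are nonnegative on $\Delta$
and add up to $\co$.  Hence they vanish on $\Delta_0$ and do not
depend on $a$.  At least one of them is the defining function of a
facet.

We now define an index set $C$, affine functions $\ell_c$ for
$c\in C$, and an element $\sigma\in\Lambda$ by the following table.
$$
\begin{array}{c|c|c|c}
\text{type}&C&\ell_c&\sigma\\ \hline
\text{I}&\{0\}&\co&0\\
\text{II}&\{0\}&\co/2&2\alpha\\
\text{III}&\{+,-\}&\ell_+,\ \ell_-&\alpha
\end{array}
$$
A facet on which some $\ell_c$ vanishes is called \emph{coloured}.
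Let $\ell_j$, $j\in J$, be the defining functions of the other facets,
and put $I=C\sqcup J$.  For every $i\in I$ the linear part $\rho_i$ of
$\ell_i$ lies in $\Lambda^*$, and
$$
\Delta=\{\,\lambda\in\lie a\mid\text{$\ell_i(\lambda)\ge0$ for all
$i\in I$}\,\}.
$$
The \emph{exponents} of $M$ are the integers
\begin{equation}\label{equation;exponents}
m_j=-\rho_j(\sigma),\qquad j\in J.
\end{equation}
For a vertex $a$ we write $J(a)=\{\,j\in J\mid\ell_j(a)=0\,\}$.

\begin{proposition}\label{proposition;wall}
\begin{enumerate}
\item\label{item;vertex}
Let $a$ be a vertex of $\Delta_0$.  Then $m_j\ge0$ for $j\in J(a)$,
and $\sum_{j\in J(a)}m_j\le1$.  The family $(\rho_j)_{j\in J(a)}$ is
unimodular.  If $M$ is of type {\rm I} or the sum equals $1$, then so
is the family $(\rho_i)_{i\in C\cup J(a)}$.
\item\label{item;colour}
If $c\in C$ and $\ell_c$ vanishes at a point of
$\Delta\setminus\Delta_0$, then $\ell_c$ is the defining function of a
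facet.
\item\label{item;circle}
If $M$ is of type {\rm III}, then $\bar H_a=\SO(2)$ for some
$a\in\Delta_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{item;vertex} restates Lemmas \ref{lemma;moving} and
\ref{lemma;fixed}.

In \eqref{item;colour} the type must be III.  Say
$\ell_+(\lambda)=0<\ell_-(\lambda)$, and let $a$ be a vertex of
$\Delta_0$.  Take $\eta$ in the interior of the tangent cone at $a$.
For large $t$ the vector
$\eta-\rho_+(\eta)\alpha+t(\lambda-a)$ is annihilated by $\rho_+$,
while $\rho_-$ and, by \eqref{item;vertex}, all $\rho_j$ with
$j\in J(a)$ are positive on it.  So $\ell_+$ cuts out a facet, and
$\rho_+$ is primitive because $\rho_+(\alpha)=1$.

In type III the case $\bar H_a=\OO(2)$ does not occur, so for
\eqref{item;circle} it suffices to find a point over the wall which is
not fixed by $\SU(2)$.  Take a point over a vertex of $\Delta_0$.  If
it is fixed by $\SU(2)$, then near it $M$ is isomorphic to the module
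of Lemma \ref{lemma;fixed}\eqref{item;four}.  A pair of small nonzero
orthogonal vectors of equal length in $\C^2\oplus\C^2$ has
$\SU(2)$-moment zero and is not fixed.
\end{proof}


\section{The construction}\label{section;construction}

In this section we assume that all exponents are nonnegative.  We
build a K\"ahler manifold from the data $(\Delta,\Lambda)$ and then
identify it with $M$.

Let $E=\bigoplus_{c\in C}E_c$ be the $\SU(2)$-module $\C^2$, $\C^3$ or
$\C^2\oplus\C^2$, according as the type is I, II or III.  In types II
and III let $f$ be the invariant polynomial
$$
f(w)=w_1^2+w_2^2+w_3^2,\qquad\text{resp.}\qquad f(x,y)=x_1y_2-x_2y_1.
$$
We write points of $E\times\C^J$ as $\xi=(e,z)$ or as
$\xi=(\xi_i)_{i\in I}$.  Put $X=E\times\C^J$ in type I, and otherwise
$$
X=\Bigl\{\,(e,z)\in E\times\C^J\Bigm|f(e)=z^m\,\Bigr\},\qquad
z^m=\prod_{j\in J}z_j^{m_j}.
$$
The functions $\ell_i$ form an affine embedding
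$\ell\colon\lie a\to\R^I$ with linear part $\rho\colon\Lambda\to\Z^I$.
Observe that $\rho(\sigma)=(2,-m)$ in type II and
$\rho(\sigma)=(1,1,-m)$ in type III.  The torus $\U(1)^I$ acts on
$E\times\C^J$ by scaling the components, with moment map
$n(\xi)=(\abs{\xi_i}^2)_{i\in I}$.  The kernel of its character
$\rho(\sigma)$ preserves $X$.

In Delzant's construction the functions $\abs{\xi_i}^2$ are the
defining functions of the facets.  Here they need a correction.
Define $\tau\colon E\to[0,\infty)$ as follows.  In type I, $\tau=0$.
In type II, $\tau(w)$ is the smaller root of
$4\tau(\abs w^2-\tau)=\abs{f(w)}^2$.  In type III, $\tau(x,y)$ is the
smaller eigenvalue of the Gram matrix of $x$ and $y$.  Put
\begin{equation}\label{equation;nu}
\nu(\xi)=n(\xi)-\tau(e)\rho(\sigma)\in\R^I.
\end{equation}
Let $\mu(\xi)\ge0$ be the value on $\co$ of the dominant conjugate of
the $\SU(2)$-moment of $\xi$.  Call $\xi$ \emph{dominant} if its
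$\SU(2)$-moment is itself dominant.  Lastly, let $h_i(\xi)\in\C$ be
the component of $\xi_i$ along a unit highest-weight vector, so that
$h_j=z_j$ for $j\in J$.

\begin{lemma}\label{lemma;nu}
\begin{enumerate}
\item\label{item;onto}
The map $\nu$ sends $X$ properly onto $[0,\infty)^I$, and its fibres
are connected.
\item\label{item;zero}
If $\xi\in X$ and $\xi_i=0$, then $\nu_i(\xi)=0$.
\item\label{item;mu}
In the three types $\mu$ equals $\nu_0$, $2\nu_0$ and $\nu_++\nu_-$
respectively.
\item\label{item;phases}
Let $b\in(0,\infty)^I$.  The functions $h_i$ do not vanish on the set
of dominant points of $\nu\inv(b)$, and their phases map this set
bijectively onto $\U(1)^I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Everything is clear in type I, so assume that the type is II or III.
We have $\nu_0=\abs w^2-2\tau$, resp.\ $\nu_+=\abs x^2-\tau$ and
$\nu_-=\abs y^2-\tau$, and $\nu_j=\abs{z_j}^2+m_j\tau$.  All of these
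are nonnegative.  If $\xi_i=0$, then either $i\in J$ and $m_i=0$, or
else $f(e)=0$ and hence $\tau=0$.  This proves \eqref{item;zero}.  In
type II, $\mu=2\abs{w\times\bar w}=2(\abs w^4-\abs f^2)^{1/2}$.  In
type III the moment is the traceless part of $xx^*+yy^*$, so $\mu$ is
the difference between the eigenvalues of the Gram matrix.  This gives
\eqref{item;mu}.

Let $b\in[0,\infty)^I$.  On $\nu\inv(b)$ the equation
$\abs f^2=\abs{z^m}^2$ reads
\begin{equation}\label{equation;tau}
g(\tau)=\prod_{j\in J}(b_j-m_j\tau)^{m_j},
\end{equation}
where $g(\tau)=4\tau(\tau+b_0)$, resp.\ $g(\tau)=\tau(\tau+b_++b_-)$.
Here $\tau$ lies in the interval defined by $\tau\ge0$ and
$m_j\tau\le b_j$ for all $j$.  The left-hand side increases strictly
from $0$.  The right-hand side is nonincreasing and vanishes at the
right endpoint, unless $m=0$, in which case it is $1$ and the interval
is unbounded.  So \eqref{equation;tau} has a unique solution $\tau$.
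It satisfies $\tau^2\le\prod b_j^{m_j}$, which shows that $\nu$ is
proper.

Thus $\nu\inv(b)$ is the set of all $\xi\in X$ with
$n(\xi)=b+\tau\rho(\sigma)$.  The component $z$ ranges over a product
of circles and points.  For fixed $z$, the norms of the components of
$e$ and the value $f(e)$ are prescribed.  In type II this fixes the
Gram matrix of the real and imaginary parts of $w$, and the solutions
form one $\SO(3)$-orbit.  In type III they form one orbit of
$\SU(2)\times\U(1)$, where $t\in\U(1)$ acts by $(tx,t\inv y)$.
Solutions exist because $g(\tau)\le(b_0+2\tau)^2$, resp.\
$g(\tau)\le(b_++\tau)(b_-+\tau)$.  This proves \eqref{item;onto}.

For \eqref{item;phases} in type II, use unitary weight coordinates
$(w_+,w_0,w_-)$ in which $f=2w_+w_-+w_0^2$.  A point with $\mu>0$ is
dominant if and only if $w_0=0$ and $\abs{w_+}>\abs{w_-}$.  On
$\nu\inv(b)$ we then have $\abs{w_+}^2=b_0+\tau$.  The phases of $w_+$
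and of the $z_j$ are arbitrary, and $w_-$ is determined by $f=z^m$.
In type III a point with $\mu>0$ is dominant if and only if the rows
$(x_1,y_1)$ and $(x_2,y_2)$ are orthogonal and the first is the
longer.  Their squared lengths are then $\mu+\tau$ and $\tau$, and
$$
b_+=\frac{\mu\abs{x_1}^2}{\mu+\tau},\qquad
b_-=\frac{\mu\abs{y_1}^2}{\mu+\tau}.
$$
So $\abs{x_1}$ and $\abs{y_1}$ are positive and determined by $b$.
The phases of $x_1$, $y_1$ and the $z_j$ are arbitrary, and the second
row is determined by orthogonality and by $f=z^m$.
\end{proof}

The injection $\rho$ induces a surjection
$\U(1)^I\to\Hom(\Lambda,\U(1))=T/T_0$.  Let $A$ be its kernel.  Since
$\sigma\in\Lambda$, the group $A$ preserves $X$.  The set
$$
P=\{\,\xi\in X\mid n(\xi)\in\ell(\lie a)\,\}
$$
is a level set of the moment map for $A$.  By \eqref{equation;nu} it
is equal to $\nu\inv(\ell(\Delta))$, so it is compact and connected by
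Lemma \ref{lemma;nu}\eqref{item;onto}.

\begin{lemma}\label{lemma;free}
The variety $X$ is smooth along $P$, and $A$ acts freely on $P$.
\end{lemma}

\begin{proof}
Let $\xi=(e,z)\in P$, write $\nu(\xi)=\ell(\lambda)$, and put
$O=\{\,i\in I\mid\xi_i=0\,\}$.  By Lemma
\ref{lemma;nu}\eqref{item;zero}, $\ell_i(\lambda)=0$ for all $i\in O$.
The stabilizer of $\xi$ in $A$ is the kernel of $\U(1)^O\to T/T_0$.
It is trivial if $(\rho_i)_{i\in O}$ is unimodular.

Suppose that $\lambda\notin\Delta_0$.  By Proposition
\ref{proposition;wall}\eqref{item;colour} the $\ell_i$ with $i\in O$
are the defining functions of distinct facets through $\lambda$, so
their linear parts are unimodular.  Moreover $e\ne0$, so $df\ne0$ at
$e$ in types II and III, and $X$ is smooth at $\xi$.

Suppose that $\lambda\in\Delta_0$, and let $a$ be a vertex of the
smallest face containing $\lambda$.  Then $a\in\Delta_0$ and
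$O\subseteq C\cup J(a)$.  We apply Proposition
\ref{proposition;wall}\eqref{item;vertex}, which disposes of type I at
once.  In the other types the monomial $z^m$ vanishes at $z$ to order
at most one.  If it vanishes, then its differential does not, so $X$
is smooth at $\xi$.  In that case $\sum_{j\in J(a)}m_j=1$, so
$(\rho_i)_{i\in O}$ is unimodular.  If it does not vanish, then
$f(e)\ne0$.  Hence $X$ is smooth at $\xi$ and $O\subseteq J(a)$, so
again $(\rho_i)_{i\in O}$ is unimodular.
\end{proof}

It follows that $M'=P/A$ is a compact connected K\"ahler manifold (see
\cite{gs}).  The group $\SU(2)$ acts on it by holomorphic isometries.
So does the subgroup $\ker\sigma$ of $\U(1)^I/A=T/T_0$, and the two
actions commute.  Since $\sigma$ is trivial on $Z$, we obtain an
action of $K=\SU(2)\times Z$.

\begin{proposition}\label{proposition;construction}
If all exponents are nonnegative, then $M$ is equivariantly
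symplectomorphic to $M'$.  In particular $M$ has a $K$-invariant
compatible complex structure.
\end{proposition}

\begin{proof}
A moment map for $Z$ on $M'$ is obtained by restricting
$\ell\inv(n(\xi))$ to the Lie algebra of $Z$.  As $\sigma$ restricts
to zero, we may replace $n$ by $\nu$ here.  Put
$\lambda=\ell\inv(\nu(\xi))$.  By Lemma \ref{lemma;nu}\eqref{item;mu}
and the definition of the $\ell_c$ we have $\mu(\xi)=\lambda(\co)$.
Therefore $\lambda$ is the dominant conjugate of the $K$-moment of
$\xi$, and the moment polytope of $M'$ is $\Delta$.

Now let $\lambda$ be in the relative interior of $\Delta$.  By Lemma
\ref{lemma;nu}\eqref{item;phases}, the functions
$$
\prod_{i\in I}\bigl(h_i/\abs{h_i}\bigr)^{\rho_i(\chi)},\qquad
\chi\in\Lambda,
$$
identify the fibre of the moment map of $M'$ over $\lambda$ with
$\Hom(\Lambda,\U(1))$.  The function indexed by $\chi$ has weight
$\chi(\co)$ under $\U(1)\subseteq\SU(2)$, and it has weight $\chi|_Z$
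under $Z$.  So it has weight $\chi$ under $T$, and the fibre is a
single $T$-orbit with stabilizer $T_0$.  Thus $M'$ is
multiplicity-free with principal isotropy group $T_0$.  The result
follows from Theorem \ref{theorem;known}\eqref{item;unique}.
\end{proof}


\section{The obstruction}\label{section;obstruction}

We now consider what happens if one of the exponents is negative.  The
first step is to find such a facet next to a coloured one.

\begin{lemma}\label{lemma;adjacent}
Suppose that some exponent is negative.  Then $M$ is of type
{\rm III}, and there are a coloured facet $D$ and a facet $F$ with
negative exponent which meet in a face of codimension two.  Every
facet with negative exponent is disjoint from the wall.
\end{lemma}

\begin{proof}
The last assertion follows from Proposition
\ref{proposition;wall}\eqref{item;vertex}, since a facet that meets
$\Delta_0$ contains one of its vertices.  In type I all exponents are
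zero, so the type is II or III and $\alpha$ is parallel to $\lie a$.
Consider the facets whose inward normal is positive on $\alpha$.
These are the coloured facets, of which there is at least one, and the
facets with negative exponent.  Projection along $\alpha$ maps their
union homeomorphically onto a convex polytope of dimension $r-1$.  Any
two of them are therefore joined by a chain of such facets in which
consecutive members share a face of dimension $r-2$.  This yields $D$
and $F$.  In type II we would have $D=\Delta_0$, which does not meet
$F$.
\end{proof}

Suppose that $M$ has a $T$-invariant compatible complex structure.  As
$M$ is compact, the action of $T$ extends to a holomorphic action of
$T^\C$.  Let $\Psi\colon M\to\lie t^*$ be the moment map for $T$.  We
use the following theorem of Atiyah \cite[Theorem 2]{atiyah}.

\begin{theorem}\label{theorem;atiyah}
Let $W$ be the closure of a $T^\C$-orbit in $M$.  Then $\Pi=\Psi(W)$
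is a convex polytope, and $\Psi$ induces a homeomorphism $W/T\to\Pi$.
The preimage in $W$ of each open face is a single $T^\C$-orbit, and
the vertices correspond to the fixed points in $W$.
\end{theorem}

The orbit over a face is fixed by the subtorus which annihilates the
directions of that face, and its complex dimension is the dimension of
the face.  In particular, let $q\in W$ be a fixed point.  The orbit
over an edge at $\Psi(q)$ lies in the fixed set of a subtorus of
codimension one and has $q$ in its closure.  By the local form of
$\Psi$ at $q$, \emph{every edge of $\Pi$ at $\Psi(q)$ points along one
of the weights of $T_qM$}.

\begin{proposition}\label{proposition;obstruction}
If $M$ has a $T$-invariant compatible complex structure, then all its
exponents are nonnegative.
\end{proposition}

\begin{proof}
Suppose not, and choose $D$ and $F$ as in Lemma \ref{lemma;adjacent}.
Write $\ell_D$, $\ell_F$ for their defining functions and $\rho_D$,
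$\rho_F$ for their normals.  Then $\rho_D(\alpha)=1$, and
$k=\rho_F(\alpha)$ is positive.  Since $\alpha\in\Lambda$, the group
$T_0$ is central in $K$ and hence acts trivially on $M$.  So $\Psi$
takes values in $\lie a$, and $\rho_D$ generates a circle action on
$M$ with Hamiltonian $\ell_D\circ\Psi$.  Let $\dot s\in\SU(2)$
represent $s$.  We do not assume that $\dot s$ acts holomorphically.

Let $u$ be a vertex of $D\cap F$.  It is not on the wall, so there is
a fixed point $p\in Y$ over it.  The weights of $T_pM$ are $-\alpha$
and the primitive edge vectors $e_1,\dots,e_r$ of $\Delta$ at $u$,
which form a basis of $\Lambda$.  Number them so that $\rho_F$ and
$\rho_D$ are the first and second members of the dual basis.  Then
\begin{equation}\label{equation;alpha}
\alpha=ke_1+e_2+\sum_{i\ge3}c_ie_i
\end{equation}
for certain integers $c_i$.  The weights at $\dot sp$ are $\alpha$ and
$se_1,\dots,se_r$.

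Let $L$ be the component through $p$ of the fixed set of the circle
$\rho_D$.  It is a compact complex submanifold whose weights at $p$
are the $e_i$ with $i\ne2$.  Hence it is a K\"ahler toric manifold of
complex dimension $r-1$, and it has a dense $T^\C$-orbit.  The same is
true of $\dot sL$, which is the component through $\dot sp$ of the
fixed set of the circle $s\rho_D$.

\emph{Step} 1.  We construct an orbit closure containing $L$.  The
circle $\rho_D$ has a negative weight on the normal bundle of $L$,
namely $\rho_D(-\alpha)=-1$.  So there is a point $x$ with
$\ell_D(\Psi(x))<0$ whose upward gradient trajectory for
$\ell_D\circ\Psi$ converges to a point in the dense orbit of $L$.  The
gradient flow is the action of a one-parameter subgroup of $T^\C$.
Therefore $W=\overline{T^\C x}$ contains $L$, and every point of
$T^\C x$ flows upward to $L$.  It follows that $\Pi=\Psi(W)$ has
dimension $r$ and lies in the half-space $\ell_D\le0$.  The vertex $u$
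of $\Pi$ has at least $r$ edges, and none of them can point along
$e_2$.  So they point along $-\alpha$ and the $e_i$ with $i\ne2$.

\emph{Step} 2.  We show that $W$ also contains $\dot sL$.  By
\eqref{equation;alpha} no $e_i$ is parallel to $\alpha$.  Thus the
component through $p$ of the fixed set of $Z$ is two-dimensional, and
so it is the sphere $Kp$.  The orbit over the edge in the direction
$-\alpha$ lies in this sphere.  Hence that edge ends at $su$, and
$\dot sp\in W$.

The function $\ell_F-k\ell_D$ is constant in the direction of
$\alpha$ and vanishes at $u$, hence also at $su$.  By Step 1 it is
nonnegative on $\Pi$.  Its derivative along $se_2$ is $-k<0$, so no
edge of $\Pi$ at $su$ points along $se_2$.  The edges at $su$
therefore point along $\alpha$ and the $se_i$ with $i\ne2$.  The
latter span a facet of $\Pi$.  The orbit over this facet has dimension
$r-1$, is fixed by the circle $s\rho_D$, and has $\dot sp$ in its
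closure.  It is thus the dense orbit of $\dot sL$.

\emph{Step} 3.  By Proposition
\ref{proposition;wall}\eqref{item;circle} there is a point
$a\in\Delta_0$ with $\bar H_a=\SO(2)$.  Since $D$ is coloured,
$a\in D$.  The preimage of $D\setminus\Delta_0$ in the toric manifold
$Y$ is connected, contains $p$, and is fixed by the circle $\rho_D$.
So it lies in $L$.  By compactness there is a point $y\in L$ with
$\Phi(y)=a$.  Now $y$ and $\dot sy$ both lie in $W$, and
$\Psi(\dot sy)=sa=a=\Psi(y)$.  Theorem \ref{theorem;atiyah} implies
that $\dot sy\in Ty$.  Thus the stabilizer $K_y$ meets the coset
$\dot sT$.  Moreover $y$ is fixed by the circle $\rho_D$, which maps
onto the maximal torus of $\SO(3)$ because $\rho_D(\alpha)=1$.  Hence
the image of $K_y$ in $\SO(3)$ contains $\OO(2)$.  This contradicts
the choice of $a$.
\end{proof}


\section{The criterion}\label{section;criterion}

The results of the last two sections can be summarized as follows.

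\begin{theorem}\label{theorem;main}
Let $K$ be a compact connected Lie group of semisimple rank one, with
maximal torus $T$ and positive root $\alpha$.  Let $M$ be a compact
connected multiplicity-free Hamiltonian $K$-manifold with moment
polytope $\Delta$.  The following conditions are equivalent.
\begin{enumerate}
\item\label{item;K}
$M$ has a $K$-invariant compatible complex structure.
\item\label{item;T}
$M$ has a $T$-invariant compatible complex structure.
\item\label{item;sign}
If $\Delta$ meets the wall in a nonempty face of codimension at least
two, then the inward normal of every facet of $\Delta$ disjoint from
the wall is nonpositive on $\alpha$.
\end{enumerate}
\end{theorem}

Under the hypothesis in \eqref{item;sign} the root $\alpha$ is
parallel to $\Delta$, as we saw in Section \ref{section;wall}, so the
condition makes sense.

\begin{proof}
If $\Delta$ is contained in the wall, then $M$ is toric.  In that case
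\eqref{item;K} and \eqref{item;T} hold by Delzant's theorem
\cite{delzant} and \eqref{item;sign} is vacuous.  Otherwise Lemma
\ref{lemma;adjacent} shows that \eqref{item;sign} holds if and only if
all exponents are nonnegative.  So \eqref{item;sign} implies
\eqref{item;K} by Proposition \ref{proposition;construction}, and
\eqref{item;T} implies \eqref{item;sign} by Proposition
\ref{proposition;obstruction}.  Clearly \eqref{item;K} implies
\eqref{item;T}.
\end{proof}

Note that \eqref{item;sign} does not involve the lattice $\Lambda$.
Although the polytope alone does not determine $M$, it decides whether
$M$ has an invariant K\"ahler structure.

\begin{example}
Let $K=\SO(3)$ and let $\Delta$ be an interval with one endpoint on
the wall.  If $\Lambda=2\Z\alpha$, then the type is II and the only
exponent is $1$.  The hypersurface $f(w)=z$ is a copy of $\C^3$, on
which $A$ acts by scalars, and $M$ is $\PP^2$.  If
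$\Lambda=\Z\alpha$, the exponent is $2$ and $M$ is the quadric surface
$w_1^2+w_2^2+w_3^2=z^2$ in $\PP^3$.
\end{example}

\begin{example}
Let $K=\U(2)$, so that $\lie t^*=\R^2$ and $\alpha=(1,-1)$, and let
$\Lambda=\Z^2$.  For an integer $k\ge0$ and $b$, $c>0$ consider the
trapezoid
$$
\lambda_1\ge0,\qquad-\lambda_2\ge0,\qquad b+\lambda_2\ge0,\qquad
c-\lambda_1-k\lambda_2\ge0.
$$
For $k=0$ this is the polytope of a regular coadjoint orbit of
$\U(3)$.  The other trapezoids belong to symplectic cuts of such
orbits, as in \cite{woodward1}.  The type is III, the first two facets
are coloured, and the exponents are $1$ and $1-k$.  For $k=0$ the
hypersurface is $x_1y_2-x_2y_1=z_1z_2$, which is the incidence
relation of the flag variety.  For $k=1$ it is isomorphic to $\C^5$.
For $k\ge2$ there is no $T$-invariant compatible complex structure,
and we recover examples of the kind found by Woodward.
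\end{example}

\begin{remark}\label{remark;higher}
For groups of higher semisimple rank the tangent space at $\dot sp$
has additional weights, coming from the roots other than $\pm\alpha$.
If one of these is a positive multiple of some $e_i$ modulo $\alpha$,
then the edges of $\Pi$ at $su$ are no longer determined by the
argument in Step 2 of the proof of Proposition
\ref{proposition;obstruction}.  We do not know whether conditions
\eqref{item;K} and \eqref{item;T} of Theorem \ref{theorem;main} are
equivalent for all such groups.
\end{remark}


\section{Notation index}

\begin{tabbing}
\indent \= $\ell_i$; $\rho_i$; $I=C\sqcup J$\quad \= \kill
\> $K$; $T$; $Z$ \> $\SU(2)\times Z$; maximal torus; central torus,
\S\ref{section;wall}\\
\> $G$; $B$; $N$ \> $K^\C$; Borel subgroup; its unipotent radical,
\S\ref{section;wall}\\
\> $\alpha$; $\co$; $s$ \> positive root; coroot; reflection,
\S\ref{section;wall}\\
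\> $\Phi$; $\Psi$ \> moment maps for $K$ and $T$,
\S\S\ref{section;wall}, \ref{section;obstruction}\\
\> $\Delta$; $\Delta_0$; $\lie a$ \> moment polytope; its face on the
wall; its affine span, \S\ref{section;wall}\\
\> $Y$; $T_0$ \> principal cross-section; principal isotropy group,
\S\ref{section;wall}\\
\> $\Lambda$; $r$ \> character lattice of $T/T_0$; its rank,
\S\ref{section;wall}\\
\> $X_a$; $\bar H_a$ \> local model at $a$; image of the stabilizer in
$\SO(3)$, \S\ref{section;wall}\\
\> $\ell_i$; $\rho_i$; $I=C\sqcup J$ \> functions cutting out
$\Delta$; linear parts; index set, \S\ref{section;wall}\\
\> $\sigma$; $m_j$ \> $0$, $2\alpha$ or $\alpha$; exponents,
\S\ref{section;wall}\\
\> $X$; $\nu$ \> model space; corrected moment map,
\S\ref{section;construction}\\
\> $A$; $P$ \> group by which $X$ is reduced; level set,
\S\ref{section;construction}
\end{tabbing}


\end{document}
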